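\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ti}{\textup i}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\kk}{\mathbf k}
\allowdisplaybreaks

\begin{document}

\title[The Schr\"odinger equation for the eight-vertex polynomials]
{A simple proof of Rosengren's Schr\"odinger equation for polynomials related to the supersymmetric eight-vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosengren proved that a family of symmetric polynomials related to the eight-vertex model satisfies a non-stationary Schr\"odinger equation, which he gave in an elliptic and an algebraic form. His proofs rest on a difficult non-vanishing theorem. We give short, self-contained proofs of both forms. For the elliptic form, we count the zeroes of a theta function. The algebraic form, including its constant term, is obtained by specializing variables in a differential equation for a determinant.
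\end{abstract}

\maketitle

\section{Introduction}

In a series of papers summarized in \cite{r3}, Rosengren studied a family of symmetric functions $T_n^{(\kk)}$ that contains many of the polynomials occurring in elliptic lattice models at $\Delta=\pm1/2$. The main result of the second paper \cite{r2} is that they solve a non-stationary Schr\"odinger equation. Our purpose is to give a simpler proof of this fact.

The result comes in two forms. Let $n\in\mathbb Z$ and $\kk\in\mathbb Z^4$, and suppose that $m=2n-|\kk|\geq 1$, where $|\kk|=\sum_jk_j$ (for $m=0$ there is nothing to prove). The \emph{elliptic form} \cite[Thm.\ 3.1]{r2} concerns the exterior power $(\Theta_n^{\kk})^{\wedge m}$ of a space of theta functions. Up to an unspecified constant term, it is the equation for $m$ independent particles in the Darboux potential; for $m=1$ it is the quantum Painlev\'e VI equation. The \emph{algebraic form} \cite[Thm.\ 3.3]{r2} is an equation for $T_n^{(\kk)}$ in which the constant term is explicit. Special cases were found earlier by Bazhanov and Mangazeev \cite{bm} and by Zinn-Justin \cite{zj}.

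The only proof of the general case known to us is the original one, which has three laborious parts. First, it needs the identity $\dim\Theta_n^{\kk}=m$ or, equivalently, that $T_n^{(\kk)}\not\equiv0$. This is a main result of \cite{r1}. There, the limit of $T_n^{(\kk)}$ at a cusp is expressed through symplectic characters and generalizations thereof, which are shown not to vanish by means of quadratic recursions. Second, six lemmas on theta functions are used to pass to algebraic variables. Third, the constant term is found from a Taylor expansion and two inductions, which rely once more on the non-vanishing theorem.

We avoid all three steps, and use no result from \cite{r1,r2}. For the elliptic form, Theorem \ref{et}, it suffices that $\dim\Theta_n^{\kk}\leq m$ for generic $\tau$. We prove this by counting zeroes, without evaluating any determinant. For the algebraic form, Theorem \ref{at}, we give a separate argument that involves no theta functions, no non-vanishing and no induction. The function $T_n^{(\kk)}$ is a determinant in which some of the variables have been specialized. The Schr\"odinger equation is of second order in all variables, and therefore behaves badly under specialization. We show that the determinant satisfies an equation that is of second order in \emph{one} variable and of first order in the others. This equation can be specialized directly, and the Schr\"odinger equation is a weighted sum of $m$ copies of the result. What remains is a change of variables, which identifies the explicit coefficients.

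Several ingredients are borrowed. The last paragraph of \S\ref{es} is Rosengren's argument, and the idea of looking at a cusp is also his. The local conditions in Lemma \ref{tl} are familiar from work on trivial monodromy and quasi-invariants \cite{cv,dg}; for related studies of the Darboux potential through products of theta functions, see \cite{ckl}. The equation in Lemma \ref{bl} is a Belavin--Polyakov--Zamolodchikov equation \cite{bpz} at central charge $1$, the identities \eqref{oi} are closely related to the level one Knizhnik--Zamolodchikov equations \cite{kz}, and our specialization is an instance of fusion. That isomonodromic systems give solutions to such equations goes back to Suleimanov \cite{s} and Novikov \cite{n}; see \cite{gil,gm,ilt} for the interpretation in conformal field theory. A connection with this circle of ideas is suggested in \cite{r2}, but is not used in the proofs. We derive directly the little that we need.

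\section{Preliminaries}

We recall the definitions from \cite{r1,r2}. Of the two subsections, the first is used only in \S\ref{es} and the second only in \S\S\ref{as}--\ref{cs}.

\subsection{Theta functions}

For $\tau$ in the upper half-plane, let $q=e^{6\pi\ti\tau}$ and
$$\gamma_0=0,\qquad\gamma_1=\frac\tau2,\qquad\gamma_2=\frac{\tau+1}2,\qquad\gamma_3=\frac12.$$
We write $(\sigma f)(z)=f(z+1/3)-f(z-1/3)$. The space $\Theta_n^{\kk}$ consists of the meromorphic functions with no poles outside $\frac16\mathbb Z+\frac\tau2\mathbb Z$ such that
\begin{equation}\label{fe}
\begin{gathered}
f(z+1)=f(z)=-f(-z),\qquad f(z+\tau)=e^{-6\pi\ti n(\tau+2z)}f(z),\\
f(z)+f(z+1/3)+f(z-1/3)=0
\end{gathered}
\end{equation}
and, as $s\to0$,
\begin{equation}\label{weak}
f(\gamma_j+s)=O(s^{2k_j}),\qquad(\sigma f)(\gamma_j+s)=O(s^{-1}),\qquad 0\leq j\leq3.
\end{equation}
We view $(\Theta_n^{\kk})^{\wedge m}$ as a space of anti-symmetric functions of $z_1,\dots,z_m$.

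The map
\begin{equation}\label{sh}f(z)\mapsto e^{6\pi\ti nz}f(z+\tau/2)\end{equation}
commutes with $\sigma$ and sends $\Theta_n^{(k_0,k_1,k_2,k_3)}$ to $\Theta_n^{(k_1,k_0,k_3,k_2)}$. Around $\gamma_0$ and $\gamma_3$, the function $f$ is odd and $\sigma f$ is even. Hence, using \eqref{sh} for $j=1,2$, the conditions \eqref{weak} improve to
\begin{equation}\label{strong}
f(\gamma_j+s)=O(s^{2k_j+1}),\qquad(\sigma f)(\gamma_j+s)=O(1).
\end{equation}

With $y=e^{6\pi\ti z}$ and $\theta(y)=\prod_{j\geq0}(1-q^jy)(1-q^{j+1}/y)$, let
$$\phi_{\kk}(z)=y^{-(k_0+k_3)/2}\,\theta(y)^{k_0}\theta(q^{1/2}y)^{k_1}\theta(-q^{1/2}y)^{k_2}\theta(-y)^{k_3}.$$
This function is even or odd and has order $k_j$ on $\gamma_j+\frac13\mathbb Z+\tau\mathbb Z$. It has no other zeroes or poles, and
\begin{equation}\label{pq}
\phi_{\kk}(z+1/3)=\pm\phi_{\kk}(z),\qquad\phi_{\kk}(z+\tau)=\pm e^{-3\pi\ti|\kk|(\tau+2z)}\phi_{\kk}(z).
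\end{equation}

\subsection{Symmetric polynomials}

Let $\zeta$ be a generic parameter. We write $\doteq$ for equality up to a non-zero numerical factor (in particular, independent of $\zeta$), and interpret fractional powers as local branches. Put $\Delta(x_1,\dots,x_m)=\prod_{i<j}(x_j-x_i)$ and
\begin{gather}
\notag\xi_0=2\zeta+1,\qquad\xi_1=\frac\zeta{\zeta+2},\qquad\xi_2=\frac{\zeta(2\zeta+1)}{\zeta+2},\qquad\xi_3=1,\\
\notag g(x)=(\zeta+2)x-\zeta,\qquad h(x)=x^2(x-\xi_0),\qquad a(x)=(\zeta+2)^2\prod_{l=0}^3(x-\xi_l),\\
\label{gd}G(x,y)=\frac{g(x)h(y)-g(y)h(x)}{y-x}=g(x)y^2+(x-\xi_0)\big(g(x)y-\zeta x\big).
\end{gather}
We also need $\Gamma(x,y)=(x-y)/G(x,y)$,
$$R(x)=G(x,x)=2x(x-\zeta)\big((\zeta+2)x-2\zeta-1\big)$$
and the vectors
$$e_+(x)=(1,x),\qquad e_-(x)=\Big(g(x)(\xi_0-3x),\ x(x-\xi_0)\big((\zeta+2)x-3\zeta\big)\Big).$$
They satisfy $\det(e_+,e_-)=2R$.

Let $2N=m+\sum_l|k_l|$, and divide $\{m+1,\dots,2N\}$ into blocks $I_0,\dots,I_3$ with $|I_l|=|k_l|$. Put $\ep_j=+1$ for $j\leq m$ and $\ep_j=\operatorname{sgn}k_l$ for $j\in I_l$. Let $D$ be the determinant of order $2N$ whose $j$th row consists of the vectors $(g^{N-1-i}h^ie_{\ep_j})(x_j)$, $0\leq i<N$, and let
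$$T=\frac{D}{\prod_{i<j,\ \ep_i=\ep_j}(x_j-x_i)\prod_{i<j,\ \ep_i\neq\ep_j}G(x_i,x_j)}.$$
The first product divides $D$, and $G(\xi_i,\xi_j)\neq0$. Thus, $T$ is regular at generic points of
$$\Sigma=\{x_j=\xi_l\ \text{for } j\in I_l,\ 0\leq l\leq3\}.$$
Up to a numerical factor, which plays no role here, $T_n^{(\kk)}(x_1,\dots,x_m)$ is the restriction of $T$ to $\Sigma$.

This is the alternant form of the definition in \cite{r1}. In \cite{r2}, one starts instead from
\begin{equation}\label{ik}\prod_{i,j=1}^N(x_{N+j}-x_i)G(x_i,x_{N+j})\det_{1\leq i,j\leq N}\left(\frac1{G(x_i,x_{N+j})}\right)\end{equation}
and applies an operator $\hat\sigma$ that replaces $e_+$ by $e_-$. The definitions agree, since \eqref{ik} equals $\pm D$ when all $\ep_j=+1$. To see this, put $\rho=h/g$ and $\ell_j=\prod_{i\neq j}(\rho-\rho(x_{N+i}))$, extract $g^{N-1}$ from each row of $D$, and replace the columns $\rho^i$, $x\rho^i$ by $\ell_j$, $(x-x_{N+j})\ell_j$. The matrix becomes block triangular. The block $(\ell_j(x_{N+i}))$ cancels the determinant of the change of basis, and the other block gives \eqref{ik}.

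It will be convenient to use, in place of $(x,\zeta)$, the local coordinates
$$v=v(x)=-\frac{h(x)}{\zeta g(x)},\qquad t=\frac{(2\zeta+1)^3}{\zeta(\zeta+2)^3}=1-\frac{(\zeta+1)(\zeta-1)^3}{\zeta(\zeta+2)^3}.$$
We have the factorizations
\begin{equation}\label{vf}
v-1=-\frac{(x-\xi_3)(x-\zeta)^2}{\zeta g(x)},\qquad v-t=-\frac{x-\xi_2}{\zeta g(x)}\left(x-\frac{2\zeta+1}{\zeta+2}\right)^2.
\end{equation}
Writing $\tilde g=\sqrt\zeta\,g$, $\kappa=-4\zeta(\zeta+2)^3$ and $P(v)=v(v-1)(v-t)$, we get from \eqref{gd} and \eqref{vf} that
\begin{equation}\label{vd}
v(y)-v(x)=\frac{(x-y)G(x,y)}{\tilde g(x)\tilde g(y)},\qquad v'=-\frac R{\tilde g^2},\qquad a\,(v')^2=\kappa P(v).
\end{equation}
Hence, $x\mapsto v$ is a map of degree three, branched over $0$, $\infty$, $t$, $1$. The unramified points over these values are $\xi_0$, $\xi_1$, $\xi_2$, $\xi_3$, respectively.

\section{Schr\"odinger equation}

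\subsection{The equation with elliptic potential}\label{es}

Let $\wp$ be Weierstrass's function with periods $1/3$ and $\tau$. The following result is \cite[Thm.\ 3.1]{r2}.

\begin{theorem}[Rosengren]\label{et}
Suppose that $\Psi(z_1,\dots,z_m,\tau)$ is meromorphic and lies in $(\Theta_n^{\kk})^{\wedge m}$ when $\tau$ is fixed. Put $\Phi=\prod_{j=1}^m\phi_{\kk}(z_j)$ and
$$\mathcal H=-12\pi\ti m\frac{\pa}{\pa\tau}+\sum_{j=1}^m\left(\frac{\pa^2}{\pa z_j^2}-\sum_{l=0}^3k_l(k_l+1)\wp(z_j-\gamma_l)\right).$$
Then $\mathcal H\Phi^{-1}\Psi=C\Phi^{-1}\Psi$, where $C$ depends only on $\tau$.
\end{theorem}

Consider the space of convergent Laurent series
$$L_k=L_{-k-1}=s^{k+1}\mathbb C\{s^2\}+s^{-k}\mathbb C\{s^2\}.$$
Since $\pa_s^2-k(k+1)s^{-2}$ annihilates $s^{k+1}$ and $s^{-k}$, this space is preserved by $\pa_s^2-V$ for any even function $V=k(k+1)s^{-2}+O(1)$.

\begin{lemma}\label{tl}
Let $l,l'\geq0$ be integers, $2\lambda\notin\mathbb Z$ and
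$$\psi(y)=\frac{y^\lambda\,\Pi(y)}{(1-y)^l(1+y)^{l'}},$$
where $\Pi\neq0$ is a polynomial. If $\psi(e^s)\in L_l$ and $\psi(-e^s)\in L_{l'}$, then $\Pi$ has at least $l+l'$ non-zero roots, counted with multiplicity.
\end{lemma}

\begin{proof}
Since powers of $y$ can be absorbed in $y^\lambda$, it is enough to show that $\deg\Pi\geq l+l'$. The functions $\psi$ that satisfy the two local conditions and have $\deg\Pi<l+l'$ form a finite-dimensional space. It is preserved by
$$(y\pa_y)^2-\frac{l(l+1)y}{(1-y)^2}+\frac{l'(l'+1)y}{(1+y)^2},$$
because the potential is invariant under $y\mapsto1/y$ and vanishes at $0$ and $\infty$. If the space is non-zero, it contains an eigenfunction. This behaves as $y^\alpha$ at $0$ and as $y^\beta$ at $\infty$, where $\alpha,\beta\in\lambda+\mathbb Z$ and $\beta<\lambda\leq\alpha$ in the order of that coset. The eigenvalue equals both $\alpha^2$ and $\beta^2$. Thus $\alpha+\beta=0$, which contradicts $2\lambda\notin\mathbb Z$.
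\end{proof}

\begin{proposition}\label{dp}
For $\tau$ outside a discrete set, $\dim\Theta_n^{\kk}\leq m$.
\end{proposition}

\begin{proof}
After clearing poles, $\Theta_n^{\kk}$ is cut out from a space of entire theta functions by linear equations whose coefficients, in the standard basis, are holomorphic in $\tau$. Its dimension is therefore minimal outside a discrete set. Thus, it suffices to derive a contradiction from the assumption that $\dim\Theta_n^{\kk}>m$ along a sequence with $q\to0$.

Let $l_j=\max(k_j,-k_j-1)$ and $K=m+|\mathbf l|$. For $0\neq f\in\Theta_n^{\kk}$, put
$$\psi=\frac{f-\ti\,\sigma f/\sqrt3}{\phi_{\kk}}.$$
The numerator is non-zero, since its odd part is $f$. By \eqref{fe}, it is multiplied by $e^{2\pi\ti/3}$ when $z\mapsto z+1/3$. By \eqref{strong} and \eqref{pq}, $\psi\phi_{\mathbf l}$ is then entire, with multipliers $\pm e^{2\pi\ti/3}$ and $\pm q^{-K/2}y^{-K}$ under translation by $1/3$ and $\tau$. The standard factorization of theta functions gives
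\begin{equation}\label{tf}
\psi\phi_{\mathbf l}=\text{const}\cdot y^\lambda\prod_{i=1}^K\theta(y/y_i),\qquad\lambda\in\frac13+\frac12\,\mathbb Z,
\end{equation}
where we may take $|y_i|=|q|^{\alpha_i}$ with $|\alpha_i|\leq1/2$. Comparing the multipliers under $z\mapsto z+\tau$ yields
\begin{equation}\label{ab}\alpha_1+\dots+\alpha_K=-\lambda-K/2.\end{equation}
As the dimension exceeds $m$, we can choose $f$ so that $\psi$ has a zero of order at least $m$ at $z=\tau/4$. We then have $\alpha_1=\dots=\alpha_m=1/4$.

By \eqref{ab}, $\lambda$ is bounded. Pass to a subsequence along which $\lambda$ is constant and each $y_i$ converges in $\mathbb C\cup\{\infty\}$. Since $\theta(y/y_i)/(1-y/y_i)\to1$ locally uniformly for $y\neq0$, a suitable multiple of $\psi$ converges to a function of the form in Lemma \ref{tl}, with $(l,l')=(l_0,l_3)$. Its non-zero roots are the finite non-zero limits of the $y_i$. The local conditions hold for $\psi$, by \eqref{strong} and parity, and hence for the limit. We conclude that $\alpha_i\to0$ for at least $l_0+l_3$ indices.

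The map \eqref{sh} translates the zeroes by $\tau/2$. So, along a further subsequence, the same argument shows that $\alpha_i\to\pm1/2$ for at least $l_1+l_2$ indices. All $K$ indices are now accounted for, and the left-hand side of \eqref{ab} tends to an element of $\frac14\mathbb Z$. This is impossible, as $\lambda\in\frac13+\frac12\mathbb Z$.
\end{proof}

Theorem \ref{et} now follows as in \cite{r2}. By Proposition \ref{dp}, it is enough to check that the anti-symmetric function $\Xi=\Phi\mathcal H\Phi^{-1}\Psi$ lies in $\Theta_n^{\kk}$ as a function of $z=z_1$. By the chain rule, $\mathcal H$ commutes with $z\mapsto-z$, with $z\mapsto z+1/3$ and with $\psi(z)\mapsto e^{3\pi\ti m(\tau+2z)}\psi(z+\tau)$. In view of \eqref{pq}, it follows that $\Xi$ satisfies \eqref{fe} and that $\sigma$ commutes with $\Phi\mathcal H\Phi^{-1}$. By \eqref{strong}, we have $\Psi/\Phi=O(s^{k_j+1})$ and $(\sigma\Psi)/\Phi=O(s^{-k_j})$ at $z=\gamma_j+s$. As the most singular terms cancel, $\mathcal H$ lowers these two orders by at most one. This is \eqref{weak} for $\Xi$, and the proof is complete.

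\subsection{The algebraic equation}\label{as}

Next, we state \cite[Thm.\ 3.3]{r2}. Let
$$w_0(v)=\frac{t(1-v)}v,\quad w_1(v)=v-t,\quad w_2(v)=\frac{t(t-1)}{v-t},\quad w_3(v)=\frac{(1-t)v}{v-1}.$$

\begin{theorem}[Rosengren]\label{at}
The function $f\prod_{j=1}^mF(x_j)\,\Delta(x_1,\dots,x_m)\,T_n^{(\kk)}$ is annihilated by
\begin{equation}\label{op}
\sum_{j=1}^m\left(a(x_j)\frac{\pa^2}{\pa x_j^2}+b(x_j)\frac{\pa}{\pa x_j}+c(x_j)\right)+m\,d\,\frac{\pa}{\pa\zeta},
\end{equation}
where $F(x)=\prod_{l=0}^3\Gamma(x,\xi_l)^{k_l/2}$,
\begin{align*}
f&=\prod_{l=0}^3\left(\frac{a'(\xi_l)}{\kappa R(\xi_l)}\right)^{k_l^2/4}\left(\frac{a'(\xi_l)^2}\kappa\right)^{k_l/4}\prod_{0\leq i<j\leq3}\Gamma(\xi_i,\xi_j)^{k_ik_j/2},\\
d&=2\zeta(\zeta^2-1)(\zeta+2)(2\zeta+1),\\
b&=\tfrac32a'+m(\beta-ag'/g),\qquad\beta=2(\zeta+2)x(x-1)\big(3\zeta^2+5\zeta+1-(\zeta+2)x\big),\\
c&=m^2C_2+mC_1+C_0+W,\qquad W=-\frac\kappa4\sum_{l=0}^3k_l(k_l+1)w_l(v(x))
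\end{align*}
and
\begin{align*}
C_2&=\tfrac94(\zeta+2)^2x^2-\tfrac32(\zeta+2)(4\zeta^2+7\zeta+4)x\\
&\quad-\tfrac1{12}(16\zeta^4+14\zeta^3-147\zeta^2-190\zeta-44),\\
C_1&=-\tfrac{15}2(\zeta+2)^2x^2+(\zeta+2)(17\zeta^2+32\zeta+17)x-\tfrac12(\zeta+2)(22\zeta^2+33\zeta+8),\\
C_0&=6(\zeta+2)^2x^2-12(\zeta+2)(\zeta+1)^2x+\tfrac23(5\zeta^4+28\zeta^3+42\zeta^2+28\zeta+5).
\end{align*}
\end{theorem}

These are the coefficients of \cite{r2}, differently arranged. There, $b/a$ is given by partial fractions, $m^2C_2+mC_1+C_0$ is called $c_0$, $W$ is written out using \eqref{vf}, and $f$ is multiplied out. For the last comparison, we record that, up to numerical factors,
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
l&a'(\xi_l)/\big(\kappa R(\xi_l)\big)&a'(\xi_l)^2/\kappa\\\hline
0&1/\big((\zeta+2)^3(2\zeta+1)\big)&\zeta(\zeta+1)^4(2\zeta+1)^2/(\zeta+2)^3\\
1&1/\big(\zeta(\zeta+2)^2\big)&\zeta^3(\zeta+1)^4/(\zeta+2)^5\\
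2&(\zeta+1)/\big(\zeta(\zeta-1)(\zeta+2)^2(2\zeta+1)\big)&\zeta^3(\zeta^2-1)^2(2\zeta+1)^2/(\zeta+2)^5\\
3&(\zeta+1)/\big((\zeta-1)(\zeta+2)^3\big)&\zeta(\zeta^2-1)^2/(\zeta+2)^3
\end{array}
$$
and that $\Gamma(\xi_i,\xi_j)$, for $ij=01,02,03,12,13,23$, is
$$\frac{\zeta+2}{\zeta^2},\ \ \frac{\zeta+2}{\zeta^2(\zeta+1)^2(2\zeta+1)},\ \ \frac\zeta{(\zeta+1)^2},\ \ \frac{\zeta+2}{(\zeta+1)^2},\ \ \frac{\zeta+2}{\zeta^2(\zeta+1)^2},\ \ \frac{(\zeta+1)(\zeta+2)}{\zeta^2(\zeta-1)}.$$

For the proof, we work in the coordinates $(v,t)$. With $u$ a generic parameter, let
\begin{equation}\label{mu}\mu(v)=\frac{v(v-1)}{u-v}=\frac{u(u-1)}{u-v}-(u+v-1).\end{equation}
As local coordinates at $x=\xi_0,\dots,\xi_3$ we take
$$s^{(0)}=\frac vt,\qquad s^{(1)}=\frac1v,\qquad s^{(2)}=\frac{v-t}{t(t-1)},\qquad s^{(3)}=\frac{v-1}{1-t}.$$
Direct differentiation gives
\begin{equation}\label{nu}
\big(\mu(v)\pa_v+\mu(t)\pa_t\big)s^{(l)}=\nu_l(s^{(l)}),\qquad\text{where }\ \nu_l(s)=\frac{w_l(u)}{u-t}\,s+O(s^2),
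\end{equation}
and the last identity in \eqref{vd} gives
\begin{equation}\label{sp}\frac{\pa s^{(l)}}{\pa x}(\xi_l)=\frac\kappa{a'(\xi_l)}.\end{equation}

Let $Y$ be the matrix with columns $Y_\pm=a^{\pm1/4}R^{-1/2}e_\pm$, so that $\det Y=2$. We first note that it solves an isomonodromic system.

\begin{lemma}\label{il}
There are traceless matrices $A(v)$, rational in $v$, and $M$, independent of $v$, such that
$$v(v-1)\pa_vY=A(v)Y,\qquad\big(\mu(v)\pa_v+\mu(t)\pa_t\big)Y=\left(\frac{A(u)}{u-v}+M\right)Y.$$
\end{lemma}

\begin{proof}
The other two points $x_\pm$ in the fibre of $v$ through $x$ are the roots of $G(x,\cdot)$. By \eqref{gd},
$$x_++x_-=\xi_0-x,\qquad g(x)x_+x_-=\zeta x(\xi_0-x),\qquad g(x)(x_+-x_-)=\sqrt{a(x)}.$$
Let $J(x)=g(x)e_+(x)/R(x)=(1,x)/\big((x-x_+)(x-x_-)\big)$. Then
$$J(x_+)-J(x_-)=\frac{\big(x_++x_--2x,\ 2x_+x_--x(x_++x_-)\big)}{(x_+-x_-)(x-x_+)(x-x_-)}=\frac{g\,e_-}{R\sqrt a},$$
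so that, by \eqref{vd},
$$Y\doteq\big(\zeta^2\kappa P(v)\big)^{1/4}\big(J(x),\ J(x_+)-J(x_-)\big).$$
Since $J(x)+J(x_+)+J(x_-)=0$, permuting the fibre multiplies $Y$ from the right by a constant matrix. Hence, $(\pa_vY)Y^{-1}$ and $(\pa_tY)Y^{-1}$, which are rational in $x$, are rational in $v$. They are traceless because $\det Y$ is constant.

Near $x=\xi_l$, the matrix $Y$ is an invertible holomorphic matrix times $\operatorname{diag}(s^{1/4},s^{-1/4})$, where $s=s^{(l)}$. By \eqref{nu}, the function $\big(\mu(v)\pa_vY+\mu(t)\pa_tY\big)Y^{-1}$ is therefore regular at $v=0,\infty,t,1$. Its only pole is at $v=u$, with principal part $A(u)/(u-v)$.
\end{proof}

From now on, $v_j=v(x_j)$, $\pa_j=\pa/\pa v_j$ and $u=v_1$. We introduce the operators
$$\mathcal B_p=\pa_u\,u(u-1)\,\pa_u-\mu(t)\pa_t-\sum_{j=2}^p\left(\mu(v_j)\pa_j+\frac14\,\mu'(v_j)\right).$$
For $y_1,\dots,y_{2N}\in\mathbb C^2$, let $\Omega(y_1,\dots,y_{2N})$ be the determinant with $j$th row $(y_j,v_jy_j,\dots,v_j^{N-1}y_j)$, divided by $\Delta(v_1,\dots,v_{2N})^{1/2}$. By the first two identities in \eqref{vd},
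\begin{equation}\label{fd}
\mathcal F:=\Omega\big(Y_{\ep_1}(x_1),\dots,Y_{\ep_{2N}}(x_{2N})\big)\doteq\prod_{j=1}^{2N}\left(\frac{a(x_j)^{\ep_j}}{v'(x_j)R(x_j)}\right)^{1/4}\prod_{i<j}\Gamma(x_i,x_j)^{\ep_i\ep_j/2}\;T.
\end{equation}

\begin{lemma}\label{bl}
We have $\mathcal B_{2N}\mathcal F=U(u)\mathcal F$, where the function
$$U(u)=-\frac14-\frac{\det A(u)}{u(u-1)}$$
is independent of $N$ and of the signs $\ep_j$.
\end{lemma}

\begin{proof}
The multilinear form $\Omega$ is $\mathrm{SL}(2)$-invariant. By Laplace expansion, its coefficients in the standard basis, which we label by $\eta=\pm1$, are constant multiples of
$$\Omega_\eta=\prod_{i<j}(v_j-v_i)^{\eta_i\eta_j/2},\qquad\eta_1+\dots+\eta_{2N}=0.$$
If $K$ is a traceless matrix and $K_j$ denotes its action on the $j$th argument, we claim that
\begin{equation}\label{oi}
\sum_{j=1}^{2N}\Omega K_j=0,\qquad2(\pa_u\Omega)K_1=\sum_{j=2}^{2N}\frac{\Omega K_j}{u-v_j},\qquad\mathcal B_{2N}\Omega=-\frac14\,\Omega.
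\end{equation}
The first two identities are clear for $K=\operatorname{diag}(1,-1)$, when $K_j$ multiplies $\Omega_\eta$ by $\eta_j$. They follow in general by invariance, since the conjugates of this matrix span $\mathfrak{sl}(2)$. For the third, expand $\Omega_\eta^{-1}\mathcal B_{2N}\Omega_\eta$ using $\eta_j^2=1$ and \eqref{mu}. For $2\leq i<j$, the coefficient of $\eta_i\eta_j$ is
$$\frac12\left(\frac{u(u-1)}{(u-v_i)(u-v_j)}-\frac{\mu(v_i)-\mu(v_j)}{v_i-v_j}\right)=\frac12,$$
and that of $\eta_1\eta_j$ is
$$\frac12\left(\pa_u\frac{u(u-1)}{u-v_j}+\frac{\mu(v_j)}{u-v_j}\right)=\frac12.$$
The remaining terms contribute $\frac14\big(u(u-1)/(u-v_j)^2-\mu'(v_j)\big)=\frac14$ for each $j\geq2$. The total is $\frac14(\sum_j\eta_j)^2-\frac14=-\frac14$.

Letting $v\to u$ in Lemma \ref{il} gives $\mu(t)\pa_tY(x_1)=(A'(u)+M)Y(x_1)$. As $A^2=-\det A$, it follows that
$$\big(\pa_u\,u(u-1)\,\pa_u-\mu(t)\pa_t\big)Y(x_1)=-\left(\frac{\det A(u)}{u(u-1)}+M\right)Y(x_1).$$
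By the Leibniz rule, $\mathcal B_{2N}\mathcal F$ is thus the value at $(Y_{\ep_j}(x_j))_j$ of the form
$$\mathcal B_{2N}\Omega-\frac{\det A(u)}{u(u-1)}\,\Omega+2(\pa_u\Omega)A(u)_1-\sum_{j=2}^{2N}\frac{\Omega A(u)_j}{u-v_j}-\sum_{j=1}^{2N}\Omega M_j.$$
By \eqref{oi}, this equals $U(u)\Omega$.
\end{proof}

\subsection{Specialization}\label{ss}

We now restrict Lemma \ref{bl} to $\Sigma$. This single step produces both the potential $W$ and the factor $f$, that is, the constant term. Let
$$r=r_0\,\tilde g^{-m/2},\qquad r_0=a^{1/4}(v')^{-1/2}\doteq(\kappa P)^{1/4}/v'.$$

\begin{lemma}\label{sl}
The function
$$\mathcal F_{\kk}=\Delta(v_1,\dots,v_m)^{-1/2}f\prod_{j=1}^mr(x_j)F(x_j)\,\Delta(x_1,\dots,x_m)\,T_n^{(\kk)}$$
satisfies
\begin{equation}\label{be}
(u-t)\,\mathcal B_m\mathcal F_{\kk}=\bigg((u-t)U(u)+\frac14\sum_{l=0}^3k_l(k_l+1)w_l(u)\bigg)\mathcal F_{\kk}.
\end{equation}
\end{lemma}

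\begin{proof}
For $j\in I_l$, write $s_j=s^{(l)}(v_j)$, and let
$$Z=\prod_{l=0}^3\bigg(\prod_{j\in I_l}\Big(s_j^{\ep_j}\frac{\pa s_j}{\pa v_j}\Big)^{1/4}\prod_{i,j\in I_l,\ i<j}(s_j-s_i)^{1/2}\bigg).$$
By \eqref{fd}, $\mathcal F/Z$ is holomorphic near a generic point of $\Sigma$. Put $s'=\pa s^{(l)}/\pa x$. On $\Sigma$, each element of $I_l$ contributes the factor $(a'/s')^{\ep_j/4}(Rs')^{-1/4}$ and each pair in $I_l$ the factor $(Rs')^{-1/2}$, evaluated at $\xi_l$. Their product is $(a'/s')^{k_l/4}(Rs')^{-k_l^2/4}$. By \eqref{sp}, these factors and the pairs from different blocks together give $f$. The pairs $i\leq m<j$ give $\prod_iF(x_i)$. Rewriting the remaining factors by \eqref{vd}, we find that $(\mathcal F/Z)|_\Sigma\doteq\mathcal F_{\kk}$.

Let us use $s_j$ instead of $v_j$ as coordinate for $j>m$. Differentiating \eqref{nu} in $v$ gives
$$\nu_l'(s^{(l)})=\mu'(v)+\big(\mu(v)\pa_v+\mu(t)\pa_t\big)\log\frac{\pa s^{(l)}}{\pa v}.$$
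Since $Z$ does not depend on $u$, it follows that
\begin{multline*}
Z^{-1}\mathcal B_{2N}Z=\mathcal B_m-\sum_{l=0}^3\sum_{j\in I_l}\left(\nu_l(s_j)\frac\pa{\pa s_j}+\frac{\ep_j\nu_l(s_j)}{4s_j}+\frac{\nu_l'(s_j)}4\right)\\
-\sum_{l=0}^3\ \sum_{i,j\in I_l,\ i<j}\frac{\nu_l(s_j)-\nu_l(s_i)}{2(s_j-s_i)}.
\end{multline*}
When all $s_j=0$, the derivatives in $s_j$ disappear, and the other terms from $I_l$ add up to
$$\frac{k_l+|k_l|+|k_l|(|k_l|-1)}4\,\nu_l'(0)=\frac{k_l(k_l+1)}4\,\frac{w_l(u)}{u-t}.$$
Thus, \eqref{be} follows from Lemma \ref{bl}.
\end{proof}

By symmetry, any of $v_1,\dots,v_m$ can take the role of $u$ in \eqref{be}. We add these $m$ equations. With $Q(v)=P'(v)-mv(v-1)$, the operators on the left have the sum
\begin{multline*}
\sum_{i=1}^m\bigg(P(v_i)\Big(\pa_i^2+\sum_{j\neq i}\Big(\frac{\pa_i}{v_i-v_j}-\frac1{4(v_i-v_j)^2}\Big)\Big)+Q(v_i)\pa_i+\frac{m-1}4(v_i-t)\bigg)\\
-m\,t(t-1)\pa_t.
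\end{multline*}
Passing from $\mathcal F_{\kk}$ to $\Delta(v_1,\dots,v_m)^{1/2}\mathcal F_{\kk}$ replaces the singular terms by the divided differences
\begin{multline*}
-\frac12\sum_{i<j}Q[v_i,v_j]-\frac12\sum_{i<j<k}P[v_i,v_j,v_k]\\
=-\frac{m-1}4\sum_{i=1}^m\left(Q'(v_i)+\frac{m-2}6P''(v_i)\right),
\end{multline*}
where we used that $\deg Q\leq2$ and $\deg P=3$. The variables have now separated. Multiplying by $\kappa$, we conclude that $\Delta^{1/2}\mathcal F_{\kk}$ is annihilated by
\begin{equation}\label{ve}
\sum_{i=1}^m\Big(\kappa\,\pa_iP(v_i)\pa_i+\kappa E(v_i)+W(x_i)\Big)-m\kappa\bigg(t(t-1)\pa_t+\sum_{i=1}^mv_i(v_i-1)\pa_i\bigg),
\end{equation}
where
$$E(v)=\frac{m^2}{12}(3v+t-2)-\frac m2(2v-1)+\frac{9v-t-4}{12}-(v-t)U(v).$$

\subsection{The coefficients}\label{cs}

The operator \eqref{ve} is the Schr\"odinger operator in the variables $(v,t)$. It remains to check that conjugation by $\prod_jr(x_j)$ turns it into \eqref{op}. Using \eqref{vd} and
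$$\frac{\pa v}{\pa\zeta}=\frac{2(\zeta+1)x^2(x-1)(x-\zeta)}{\zeta^2g^2},\qquad\frac{\pa t}{\pa\zeta}=-\frac{2(\zeta-1)^2\,t}{\zeta(\zeta+2)(2\zeta+1)},$$
one sees, by applying both sides to $v$ and $t$, that
\begin{equation}\label{de}\delta:=\beta\,\pa_x+d\,\pa_\zeta=-\kappa\big(v(v-1)\pa_v+t(t-1)\pa_t\big).\end{equation}
Moreover, $\kappa\,\pa_vP\pa_v=(v')^{-1}\pa_x\,av'\,\pa_x$. Conjugated by $r_0$, this becomes $a\pa_x^2+\frac32a'\pa_x$ plus a function independent of $m$ and $\kk$. Conjugating further by $\tilde g^{-m/2}$, we arrive at \eqref{op} with the stated $a$, $b$ and $d$, and with $c=m^2\tilde C_2+m\tilde C_1+\tilde C_0+W$. Here, $\tilde C_0$ is independent of $m$ and $\kk$ and, with $S=a(g'/g)^2$,
\begin{align*}
\tilde C_2&=\frac S4-\frac12\,\delta\log\tilde g+\frac\kappa{12}(3v+t-2),\\
\tilde C_1&=\frac S2-\frac{3a'g'}{4g}+\delta\log r_0-\frac\kappa2(2v-1).
\end{align*}
We insert
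\begin{align*}
\kappa(v-1)&=S+(\zeta+2)^2(x-1)(3x-4\zeta+1),\\
\delta\log\tilde g&=S+(\zeta+2)(x-1)\big((2\zeta+1)(5\zeta+4)-3(\zeta+2)x\big)+d/(2\zeta),\\
a'g'/g&=S+(\zeta+2)(a/g)',\\
\delta\log r_0&=\beta'+\tfrac14\kappa(5v-t-2)+(\zeta^2-1)(2\zeta+1)^2.
\end{align*}
The first three identities are divisions by $g$. The fourth holds since, by \eqref{de}, $\delta\log P=-\kappa(3v+t-2)$ and $\delta\log v'=-\kappa(2v-1)-\beta'$. The terms containing $S$ cancel, and we are left with $\tilde C_2=C_2$ and $\tilde C_1=C_1$.

Finally, $\tilde C_0$ can be read off from the case $m=2$, $\kk=(0,0,0,0)$, when $f=F=T_n^{(\kk)}=1$. The equation that we have proved then says that
$$b(x_2)-b(x_1)+\big(c(x_1)+c(x_2)\big)(x_2-x_1)=0,$$
so $c=-b'/2$. Explicitly,
$$4C_2+2C_1+\tilde C_0=-2(\zeta+2)(\zeta^2+\zeta+1)x-2(\zeta^2-1)(\zeta^2+4\zeta+1).$$
This gives $\tilde C_0=C_0$ and completes the proof of Theorem \ref{at}.

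\end{document}
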